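\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear]{natbib}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (continued)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{The Cost of Monotone Payments in Core-Selecting Package Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study package auctions that charge core payments and in which no bidder can pay less by bidding more. For single-minded bidders, these two requirements are known to be compatible with charging the minimum core revenue. We show that they are not compatible with it for general bids, and we measure the conflict. Firstly, with $k$ winners, every non-decreasing core-selecting rule sometimes charges at least $(k+1)/2$ times the minimum core revenue. A new rule, which gives each winner a personal proxy level, attains this factor exactly. Secondly, we require monotonicity only in the bid on the winning package. One bidder with two package bids then suffices to rule out minimum revenue, and every core-selecting rule exceeds it by a factor of order at least $\sqrt{k}$ in the worst case.
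\end{abstract}

\section{Introduction}\label{sec:intro}

When goods are complements, Vickrey payments can be so low that the seller and some of the bidders would rather trade among themselves. Core-selecting auctions prevent this by raising payments until no coalition objects. To limit the gains from misreporting, they usually raise them as little as possible, that is, they select a point of the \emph{minimum-revenue core} \citep{DayRaghavan2007,DayMilgrom2008}. The VCG-nearest rule of \citet{DayCramton2012}, used in many spectrum auctions, is of this kind.

\citet{BWS2018} observed that under the VCG-nearest rule a bidder may raise his bid, win the same package, and pay less. They call a rule \emph{non-decreasing} if this never happens, and they leave open the exploration of non-decreasing core-selecting rules. The central question is whether such a rule can charge the minimum core revenue. \citet{MT2019} proved that it can if every bidder bids on a single package. To our knowledge, the question has remained open for bidders who bid on several packages, as bidders in package auctions normally do. Nor was it known how close to the minimum a non-decreasing rule can come.

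This article answers both questions. Our first set of results determines the cost of non-decreasing payments exactly. With $k$ winners, the best possible worst-case ratio between revenue and minimum core revenue is $(k+1)/2$ (Theorem~\ref{thm:main}). The lower bound needs only unit-demand bidders and one single-minded bidder. It is reached at bids for which the Vickrey payments already lie in the core. The upper bound is attained by the \emph{personal proxy rule}. Under this rule, a winner's payment is unaffected by his losing bids and rises by at most one unit for each unit he adds to his winning bid.

The lower bound uses increases in losing bids, so one might hope to escape it by asking for less. Our second set of results requires monotonicity only when a winner raises the bid on the package he wins. Minimum revenue is still impossible, already with four goods and only one bidder who is not single-minded (Proposition~\ref{prop:small}). Moreover, every core-selecting rule with this weaker property has a ratio of at least $\sqrt{k}/24$ (Theorem~\ref{thm:weak}). We do not determine the exact ratio for the weaker property.

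Besides \citet{MT2019}, the closest work is by \citet{Fritsch2022}. They show that the VCG-nearest rule is non-decreasing for single-minded bidders if there are at most three winners or a single effective core constraint. They also note that the proxy and proportional rules, discussed by \citet{BWS2018}, are non-decreasing for single-minded bidders but not for multi-minded ones. \citet{BeckOtt2013} discovered that, under minimum-revenue rules, a bidder can lower his payment by bidding on a package he does not win. Example~\ref{ex:llg} below is an instance of their effect, and our first lower bound amplifies it. \citet{ErdilKlemperer2010} and \citet{AbhishekHajek2012} study how fast a price can rise with the winner's own bid. \citet{Lamy2010} studies the monotonicity of total revenue, which is a different property from ours.

Our rule modifies the proxy rule, which derives from the auction of \citet{AusubelMilgrom2002} (see \citealp{AusubelBaranov2020}). Both lower bounds average over a family of instances, in the spirit of the bounds of \citet{IMM2008} for cross-monotonic cost sharing.

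Section~\ref{sec:model} sets out the auction and the two notions of monotonicity. Section~\ref{sec:strong} determines the optimal ratio of non-decreasing rules, and Section~\ref{sec:weak} treats monotonicity in the winning bid. We discuss extensions in Section~\ref{sec:discussion} and close with Section~\ref{sec:conclusion}. Longer proofs are in the appendix.

\section{The Package Auction and its Core}\label{sec:model}

\subsection{Preliminaries}

A seller offers a finite set $M$ of indivisible goods to a finite set $N$ of bidders. A \emph{bid} of bidder $i$ is a function $b_i:2^M\to\R_+$ with $b_i(\emptyset)=0$ and $b_i(S)\le b_i(T)$ whenever $S\subseteq T$. In examples, we describe a bid by a list of \emph{atoms}, each consisting of a package and an amount. The bid on $S$ is then the largest amount of an atom whose package is contained in $S$, or zero if there is none. A bidder with one atom is \emph{single-minded}.

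An \emph{allocation} $x=(x_i)_{i\in N}$ consists of pairwise disjoint packages. For a coalition $C\subseteq N$, let $w(C)$ be the maximum of $\sum_{i\in C}b_i(y_i)$ over all allocations $y$. The allocation $x$ is \emph{efficient} if $\sum_{i\in N}b_i(x_i)=w(N)$. An \emph{instance} is a pair $(b,x)$ of a bid profile and an allocation that is efficient for it. Its \emph{winners} are the bidders with $x_i\ne\emptyset$, and we write $\beta_i:=b_i(x_i)$. For a vector $p\in\R^N$ and $L\subseteq N$, we abbreviate $p(L):=\sum_{i\in L}p_i$.

\subsection{Core Payments}

In an instance $(b,x)$, the \emph{opportunity cost} of a set of bidders $L\subseteq N$ is
\[
c(L):=w(N\setminus L)-\beta(N\setminus L).
\]
In particular, $c(\{i\})$ is the Vickrey payment of bidder $i$.

\begin{definition}[Core]
A payment vector $p$ is in the \emph{core} of $(b,x)$ if $0\le p_i\le\beta_i$ for all $i\in N$ and $p(L)\ge c(L)$ for all $L\subseteq N$. The \emph{minimum core revenue} $R(b,x)$ is the smallest value of $p(N)$ over the core.
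\end{definition}

Efficiency implies $\beta(L)\ge c(L)$ for all $L$, so the core contains the first-price payments $\beta$. The following reformulation is convenient when bids are given by atoms. A \emph{selection} is a set of atoms with distinct owners and pairwise disjoint packages. The \emph{gain} of an atom of bidder $i$ is its amount minus $\beta_i$.

\begin{lemma}\label{lem:selection}
Let bids be given by atoms, let $x$ be any allocation, and let $0\le p\le\beta$. Then $x$ is efficient and $p$ is in the core of $(b,x)$ if and only if, for every selection, the total gain is at most the total payment of the bidders who own no selected atom.
\end{lemma}

\begin{proof}
The inequality $p(N\setminus C)\ge c(N\setminus C)$ says that every selection with owners in $C$ has total amount at most $\beta(C)+p(N\setminus C)$. For $C=N$, this is efficiency. Since $p\le\beta$, the bound is tightest when $C$ is exactly the set of owners, and it is then the stated condition.
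\end{proof}

\subsection{Monotone Payment Rules}

A \emph{payment rule} assigns a payment vector $p(b,x)$ to every instance. It is \emph{core-selecting} if this vector always lies in the core. We assume neither anonymity nor continuity.

\begin{definition}[Ratio]
The \emph{ratio} of a core-selecting rule for $k$ winners is the infimum of all $\alpha$ such that $\sum_i p_i(b,x)\le\alpha R(b,x)$ in every instance with $k$ winners. A \emph{minimum-revenue rule} is a core-selecting rule that charges $R(b,x)$ in every instance.
\end{definition}

\begin{definition}[Non-decreasing rule, \citealp{BWS2018}]\label{def:nd}
A rule is \emph{non-decreasing} if $p_i(b',x)\ge p_i(b,x)$ for any two instances $(b,x)$ and $(b',x)$ such that $b'_i(S)\ge b_i(S)$ for all $S$ and $b'_j=b_j$ for all $j\ne i$.
\end{definition}

\begin{definition}[Winning-bid monotone rule]\label{def:wbm}
A rule is \emph{winning-bid monotone} if the inequality of Definition~\ref{def:nd} holds whenever $i$ is a winner and $b'_i$ arises from $b_i$ by raising the bid on $x_i$ to some $\beta'_i\ge\beta_i$. That is, $b'_i(S)=\max\{b_i(S),\beta'_i\}$ if $S\supseteq x_i$, and $b'_i(S)=b_i(S)$ otherwise.
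\end{definition}

Such a raise adds $\beta'_i-\beta_i$ to the value of $x$ and at most as much to that of any other allocation, so $x$ remains efficient. Every non-decreasing rule is therefore winning-bid monotone.

\begin{example}\label{ex:llg}
There are goods $A_1,A_2,A_1',A_2'$. Local bidder $i\in\{1,2\}$ bids $2$ on $A_i$, and a global bidder bids $1$ on the package $A_1A_2$. The local bidders win, and the core requires $p_1+p_2\ge1$. At least one of them, say bidder 1, pays a positive amount.

Now let bidder 1 also bid $2$ on the spare good $A_1'$. The allocation is still efficient. Without bidder 2, however, the seller could now serve both bidder 1 and the global bidder. The core therefore requires $p_2\ge1$, and its only minimum-revenue point is $(p_1,p_2)=(0,1)$. By bidding more, bidder 1 has passed his share to bidder 2.
\end{example}

\section{The Cost of Non-Decreasing Payments}\label{sec:strong}

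In this section, we determine how close a non-decreasing core-selecting rule can come to the minimum core revenue. Proposition~\ref{prop:lower} gives the lower bound. We then define the personal proxy rule, establish its monotonicity in Proposition~\ref{prop:properties}, and bound its revenue in Proposition~\ref{prop:upper}. Together, these results prove the following theorem.

\begin{theorem}\label{thm:main}
For every $k\ge2$, the smallest ratio for $k$ winners among all non-decreasing core-selecting rules is exactly $(k+1)/2$. The personal proxy rule attains it for all $k$ simultaneously.
\end{theorem}

\subsection{A Lower Bound}

In Example~\ref{ex:llg}, a non-decreasing rule must keep charging bidder 1 his old share after bidder 2 has become liable for the whole amount. With $k$ local bidders, we can make $k-1$ such shares fall due at once.

\begin{proposition}\label{prop:lower}
Let $k\ge2$. For every non-decreasing core-selecting rule, there is an instance with $k$ winners and $2k$ goods in which the minimum core revenue is $1$ and the rule charges at least $(k+1)/2$.
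\end{proposition}

\begin{proof}
The goods are $A_i$ and $A_i'$ for $i\in[k]:=\{1,\dots,k\}$. A global bidder bids $1$ on $\{A_1,\dots,A_k\}$. Local bidder $i$ is \emph{rigid} if his only atom is a bid of $2$ on $A_i$. He is \emph{flexible} if he also has an atom with a bid of $2$ on $A_i'$. For nonempty $Z\subseteq[k]$, let $b^Z$ be the profile in which exactly the bidders in $Z$ are rigid. Let $x$ give $A_i$ to bidder $i$ for every $i\in[k]$.

A selection that contains the global atom contains no atom of a bidder in $Z$, and it has total gain $1$. Every other selection has total gain $0$. Furthermore, the global atom and the spare atoms of all flexible bidders form a selection. By Lemma~\ref{lem:selection}, $x$ is efficient, and the core consists of all $p$ with $0\le p\le\beta$ and $p(Z)\ge1$. Hence $R(b^Z,x)=1$.

Write $p^Z$ for the payments of the rule at $(b^Z,x)$. For $i\ne j$, the profile $b^{\{j\}}$ arises from $b^{\{i,j\}}$ by an increase in the bid of $i$ alone. Thus $p_i^{\{j\}}\ge p_i^{\{i,j\}}$, and
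\[
\sum_{j=1}^k p^{\{j\}}(N)\;\ge\;\sum_{j=1}^k p_j^{\{j\}}+\sum_{i<j}\Bigl(p_i^{\{i,j\}}+p_j^{\{i,j\}}\Bigr)\;\ge\;k+\binom{k}{2}.
\]
So the rule charges at least $(k+1)/2$ at one of the $k$ profiles $b^{\{j\}}$.\footnote{The ties in these profiles are inessential. For small $\eta>0$, replace the spare bids by $2-\eta$ and the global bid by $1+(k-1)\eta$. Then $x$ is the only efficient allocation, up to goods that add no value. We still have $p_j\ge1$ at $b^{\{j\}}$ and $p_i+p_j\ge1$ at $b^{\{i,j\}}$, while $R(b^{\{j\}},x)=1+(k-1)\eta$. Letting $\eta\to0$ gives the same bound on the ratio.}
\end{proof}

At $b^{\{j\}}$, the Vickrey payments are $1$ for bidder $j$ and $0$ for everybody else, and they lie in the core. This gives the following consequence.

\begin{corollary}
No minimum-revenue rule is non-decreasing. More generally, no non-decreasing core-selecting rule charges the Vickrey payments in all instances in which they lie in the core.
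\end{corollary}

\subsection{The Personal Proxy Rule}

The proxy rule charges each bidder $\min\{\beta_i,t\}$, where $t$ is the smallest common level that yields a core point. Bidder $i$ can influence this level through the opportunity costs of sets to which he does not belong. He has no such influence on $c(L)$ if $i\in L$, because $c(L)$ depends only on bidders outside $L$. We therefore compute a separate level for each bidder from the constraints that contain him.

\begin{definition}[Personal proxy rule]\label{def:rule}
In an instance $(b,x)$, the \emph{level} $t_i$ of bidder $i$ is the smallest $t\ge0$ such that
\begin{equation}\label{eq:level}
\sum_{j\in L}\min\{\beta_j,t\}\ge c(L)\qquad\text{for all }L\subseteq N\text{ with }i\in L.
\end{equation}
The \emph{personal proxy rule} charges $p_i:=\min\{\beta_i,t_i\}$.
\end{definition}

The left-hand side of \eqref{eq:level} is continuous and non-decreasing in $t$, and it equals $\beta(L)\ge c(L)$ for large $t$. Hence $t_i$ is well defined, and \eqref{eq:level} holds exactly for $t\ge t_i$.

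\begin{proposition}\label{prop:properties}
The personal proxy rule is core-selecting. Moreover, let $(b,x)$ and $(b',x)$ be instances that differ only in the bid of $i$, with $\beta'_i\ge\beta_i$. Then
\[
0\le p_i(b',x)-p_i(b,x)\le\beta'_i-\beta_i.
\]
In particular, the rule is non-decreasing, and for a fixed allocation a bidder's payment does not depend on his bids on other packages.
\end{proposition}

The proof is in Appendix~\ref{app:strong}. Next, we compare the rule with an arbitrary core point, one bidder at a time.

\begin{proposition}\label{prop:upper}
Let $p$ be the personal proxy payments, and let $\hat p$ be any core point, with revenue $\hat R:=\hat p(N)$. Then $p_i\le\max\{\hat p_i,\hat R/2\}$ for every bidder $i$. Consequently, $p(N)\le\frac{k+1}{2}R(b,x)$ in every instance with $k\ge1$ winners.
\end{proposition}

The proof, also in Appendix~\ref{app:strong}, rests on the fact that no opportunity cost exceeds $\hat R$. Any two bidders who each pay $\hat R/2$ thus satisfy all constraints that contain them both.

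\begin{examplecont}
Before bidder 1 adds his spare bid, both levels equal $1/2$. Afterwards, the constraints that contain bidder 1 are unchanged, so he still pays $1/2$. The level of bidder 2 rises to $1$. Revenue is now $3/2$, which is the optimal ratio for two winners. The ordinary proxy rule would charge $1$ to each of them.
\end{examplecont}

\section{Monotonicity in the Winning Bid}\label{sec:weak}

We now turn to the weaker requirement of Definition~\ref{def:wbm}. The proof of Proposition~\ref{prop:lower} does not apply, since it raises losing bids. Still, a winner with several atoms can change the constraints of others. By raising his winning bid, he reduces the gain from moving him to another package. We first show that this excludes minimum revenue, and then that it excludes every constant ratio.

\subsection{Minimum Revenue is Impossible}

\begin{proposition}\label{prop:small}
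No minimum-revenue rule is winning-bid monotone. This holds already with four goods and seven bidders, of whom one has two atoms and all others are single-minded.
\end{proposition}

\begin{proof}
Consider the bids in Table~\ref{tab:small} with $\beta_1\in\{5,7\}$. Let $x$ give $A,B,C,D$ to bidders $1,2,3,4$, respectively.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|c|c|c|c|c|c}
\toprule
Bidder & \multicolumn{2}{c|}{1} & 2 & 3 & 4 & 5 & 6 & 7\\
\midrule
Package & $A$ & $AC$ & $B$ & $C$ & $D$ & $AB$ & $AD$ & $BCD$\\
Amount & $\beta_1$ & 7 & 5 & 5 & 5 & 4 & 4 & 6\\
\bottomrule
\end{tabular}
\caption{Bids for Proposition~\ref{prop:small}}
\label{tab:small}
\end{table}

The packages $AB$, $AD$, $BCD$ and $AC$ intersect pairwise, so a selection contains at most one of them. All other atoms have gain zero. By Lemma~\ref{lem:selection}, $x$ is efficient, and the core is given by $0\le p\le\beta$ and
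\[
p_1+p_2\ge4,\qquad p_1+p_4\ge4,\qquad p_2+p_3+p_4\ge6,\qquad p_3\ge7-\beta_1.
\]
Adding the four inequalities gives $2p(N)\ge21-\beta_1$, with equality only if all four are tight. The tight system has a unique solution. It is $(p_1,p_2,p_3,p_4)=(2,2,2,2)$ for $\beta_1=5$ and $(1,3,0,3)$ for $\beta_1=7$, and both solutions lie in the core. Under every minimum-revenue rule, bidder 1 thus lowers his payment from $2$ to $1$ by raising his winning bid from $5$ to $7$.
\end{proof}

The existence result of \citet{MT2019} therefore cannot accommodate even one additional atom.

\subsection{A Polynomial Lower Bound}

\begin{theorem}\label{thm:weak}
For every $k\ge2$, every winning-bid monotone core-selecting rule has a ratio of at least $\sqrt{k}/24$ for $k$ winners. If $k\ge q^2+1$ for a prime $q\ge5$, the ratio is at least $(q+1)/12$.
\end{theorem}

We give the construction here and prove its properties in Appendix~\ref{app:weak}. The idea is to build many profiles, each with minimum core revenue of order $q$. Each profile has of order $q^2$ neighbors, and two neighbors arise from a common profile by raising the winning bids of two different bidders. At the common profile, these two bidders must pay at least $1$ together. Monotonicity carries their payments over to the two neighbors.

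\paragraph{Bidders and proposals.}
Fix a prime $q\ge5$ and let $d:=(q+1)/2\ge3$. There is one \emph{grid bidder} for each point of $\F_q\times\F_q$, and one further bidder, denoted $0$. Let $\mathcal F$ be the set of polynomials over $\F_q$ that either have degree at most $d-2$ or are monic of degree $d-1$. For $E\subseteq\F_q$, write $\pi_E(X):=\prod_{a\in E}(X-a)$.

Let $A$ be a set of $d-1$ grid bidders with distinct first coordinates, and let $E$ be the set of these coordinates. By interpolation, exactly two members of $\mathcal F$ pass through $A$. They are a polynomial $f_0$ of degree at most $d-2$ and the polynomial $f_1=f_0+\pi_E$. A \emph{proposal} is a pair $(A,e)$, where $A$ is such a set and
\[
e=\{(z,f_0(z)),\,(z',f_1(z'))\}\qquad\text{for distinct }z,z'\in\F_q\setminus E.
\]
Thus $e$ is disjoint from $A$ and contains a point of each of the two graphs.

\paragraph{Bids.}
For every set $Z$ of grid bidders, the profile $b^Z$ consists of the following atoms.
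\begin{itemize}
\item[(i)] Every bidder has a \emph{main atom}. Its amount is $d-1$ for bidders in $Z$, and $d$ for all other bidders, including bidder $0$.
\item[(ii)] Bidder $0$ has a \emph{fallback atom} with amount $2$.
\item[(iii)] For every proposal $(A,e)$, every bidder in $A$ has a \emph{proposal atom} with amount $d$.
\end{itemize}
Proposal atoms of different proposals \emph{conflict}. Each proposal atom of $(A,e)$ also conflicts with the main atoms of bidder $0$ and of the two bidders in $e$. There are no other conflicts.

To define the packages, we create one good for each atom and one good for each conflicting pair of atoms. The package of an atom consists of its own good and the goods of the conflicting pairs that contain it. Two packages then intersect exactly if their atoms conflict, and no package contains another. Let $x$ give every bidder the package of his main atom.

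\begin{lemma}\label{lem:grid}
For every $Z$, the allocation $x$ is efficient for $b^Z$, and the following statements hold.
\begin{itemize}
\item[(a)] Every core point $p$ satisfies $p(e)\ge1$ for every proposal $(A,e)$ with $A\subseteq Z$.
\item[(b)] If $0\le p\le\beta$, $p_0\ge d-2$, and $p(e)\ge1$ for every proposal $(A,e)$ with $A\subseteq Z$, then $p$ is in the core.
\end{itemize}
\end{lemma}

\paragraph{States.}
A \emph{state} is a pair $s=(f,D)$ with $f\in\mathcal F$, $D\subseteq\F_q$ and $|D|=d$. Its instance is $(b^{Z(s)},x)$, where $Z(s):=\{(z,f(z)):z\in D\}$. The next two lemmas show that all states admit cheap core points, although a monotone rule must charge much more on average.

\begin{lemma}\label{lem:cheap}
In every state, the minimum core revenue is at most $q+d-2$.
\end{lemma}

\begin{lemma}\label{lem:expensive}
The revenue of a winning-bid monotone core-selecting rule, averaged over all states, is at least $d(q-d)/2$.
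\end{lemma}

With $d=(q+1)/2$, the quotient of these two bounds is $(q+1)/12$.

\section{Discussion}\label{sec:discussion}

\paragraph{Computing personal proxy payments.}
Condition \eqref{eq:level} has exponentially many inequalities, but it can be tested with one winner determination problem. Writing $C=N\setminus L$, it reads
\[
\max_{C\subseteq N\setminus\{i\}}\Bigl(w(C)-\sum_{j\in C}\max\{\beta_j-t,0\}\Bigr)\le\sum_{j\in N}\min\{\beta_j,t\}.
\]
The left-hand side is the optimal welfare without bidder $i$ after all bids of each bidder $j$ are reduced by $\max\{\beta_j-t,0\}$ and truncated at zero. Bisection on $t$ therefore finds $t_i$ to any desired accuracy.

\paragraph{Randomized rules.}
The core is convex, so the expected payments of a randomized core-selecting rule form a deterministic core-selecting rule. All our lower bounds thus apply to expected revenue, even if only expected payments have to be monotone.

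\paragraph{What remains open.}
For winning-bid monotone rules, we have located the optimal ratio only between $\sqrt{k}/24$ and $(k+1)/2$. In addition, the instances of Theorem~\ref{thm:weak} have a number of goods that is superpolynomial in $k$. Better ratios in terms of the number of goods may be possible under this weaker requirement.

\section{Conclusion}\label{sec:conclusion}

A seller who admits bids on several packages cannot combine minimum-revenue core pricing with non-decreasing payments. We have shown that insisting on non-decreasing payments costs a worst-case factor of exactly $(k+1)/2$, and that the personal proxy rule costs no more. The conflict does not stem only from increases in losing bids, since monotonicity in the winning bid alone forces a factor that grows polynomially in the number of winners. These are worst-case statements. How much the personal proxy rule exceeds the minimum core revenue on typical bid data is a natural empirical question.

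\appendix
\section{Proofs}

\subsection{Proofs for Section~\ref{sec:strong}}\label{app:strong}

\begin{proof}[Proof of Proposition~\ref{prop:properties}]
By definition, $0\le p\le\beta$. The constraint for $L=\emptyset$ holds because $c(\emptyset)=0$. Given a nonempty set $L$, let $i$ be a member of $L$ with the smallest level. Applying \eqref{eq:level} to bidder $i$ gives
\[
p(L)=\sum_{j\in L}\min\{\beta_j,t_j\}\ge\sum_{j\in L}\min\{\beta_j,t_i\}\ge c(L).
\]
So the rule is core-selecting.

For the second claim, we use primes for quantities in $(b',x)$. If $i\in L$, then $c(L)$ does not involve the bid of $i$, so $c'(L)=c(L)$. The systems \eqref{eq:level} of bidder $i$ in the two instances thus differ only in that $\min\{\beta_i,t\}$ is replaced by the weakly larger term $\min\{\beta'_i,t\}$. Hence $t'_i\le t_i$, and
\[
p'_i\le\min\{\beta'_i,t_i\}\le p_i+(\beta'_i-\beta_i).
\]
To show $p'_i\ge p_i$, we distinguish two cases. If $t'_i\ge\beta_i$, then $p'_i=\min\{\beta'_i,t'_i\}\ge\beta_i\ge p_i$. If $t'_i<\beta_i$, then the two systems coincide at $t=t'_i$. Therefore $t_i\le t'_i$, and $p_i\le t'_i=p'_i$.
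\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Fix a bidder $i$ and let $t:=\max\{\hat p_i,\hat R/2\}$. If $\beta_i\le t$, then $p_i\le t$. Suppose therefore that $\beta_i>t$. We verify \eqref{eq:level} at $t$, which gives $p_i\le t_i\le t$. Let $L$ contain $i$.

\emph{Case 1: $\hat p_j\le t$ for all $j\in L$.} Since also $\hat p_j\le\beta_j$, we have $\sum_{j\in L}\min\{\beta_j,t\}\ge\hat p(L)\ge c(L)$.

\emph{Case 2: $\hat p_j>t$ for some $j\in L$.} Then $j\ne i$ and $\beta_j>t$. Bidders $i$ and $j$ each contribute $t$ to the left-hand side of \eqref{eq:level}. It is therefore at least $2t\ge\hat R\ge\hat p(L)\ge c(L)$.

This proves the first claim. Now let $\hat p$ have minimum revenue. At most one bidder has $\hat p_i>\hat R/2$, and he pays at most $\hat p_i\le\hat R$. Every other winner pays at most $\hat R/2$, and all remaining bidders pay nothing. The revenue is thus at most $\hat R+(k-1)\hat R/2=\frac{k+1}{2}R(b,x)$.
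\end{proof}

\subsection{Proofs for Section~\ref{sec:weak}}\label{app:weak}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
No package contains another, so $\beta_i$ is the amount of the main atom of $i$. Hence main atoms have gain $0$, and the fallback atom has gain $-(d-2)$. A proposal atom has gain $1$ if its owner is in $Z$ and gain $0$ otherwise.

Let $p$ satisfy the hypotheses of (b). We check the condition of Lemma~\ref{lem:selection}. A selection without proposal atoms has total gain at most zero, so the condition holds for it.

Consider a selection that contains a proposal atom. All its proposal atoms belong to one proposal $(A,e)$, and their total gain is at most $|A\cap Z|$. The two bidders in $e$ own no selected atom. Indeed, their main atoms conflict with the proposal atoms of $(A,e)$, and their own proposal atoms belong to other proposals because $e\cap A=\emptyset$. The main atom of bidder $0$ is excluded as well. Thus, either his fallback atom is selected and lowers the total gain by $d-2$, or he owns no selected atom and contributes $p_0\ge d-2$ to the payments. In both cases it suffices to show that
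\[
|A\cap Z|-(d-2)\le p(e).
\]
If $A\not\subseteq Z$, the left-hand side is at most $0$. If $A\subseteq Z$, it equals $1$, and $p(e)\ge1$ by hypothesis. This proves (b). The vector $p=\beta$ satisfies the hypotheses of (b), so Lemma~\ref{lem:selection} also shows that $x$ is efficient.

For (a), select the $d-1$ proposal atoms of $(A,e)$, the fallback atom, and the main atoms of all bidders outside $A\cup e\cup\{0\}$. No two of these atoms conflict. As $A\subseteq Z$, their total gain is $(d-1)-(d-2)=1$. Exactly the two bidders in $e$ own no selected atom, so Lemma~\ref{lem:selection} gives $p(e)\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cheap}]
In the state $s=(f,D)$, charge $d-2$ to bidder $0$, charge $1$ to each of the $q$ bidders on the graph of $f$, and charge nothing to the others. These payments do not exceed $\beta$, and they sum to $q+d-2$.

Let $(A,e)$ be a proposal with $A\subseteq Z(s)$. Then $f$ is one of the two members of $\mathcal F$ that pass through $A$. Hence $e$ contains a point of the graph of $f$, and $p(e)\ge1$. By Lemma~\ref{lem:grid}(b), the payments are in the core.
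\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expensive}]
Let $\mathcal S$ be the set of states, and write $p^Z$ for the payments of the rule at $(b^Z,x)$. A \emph{move} is a triple $\mu=(s,z,z')$, where $s=(f,D)$ is a state, $z\in D$ and $z'\in\F_q\setminus D$. There are $|\mathcal S|\,d(q-d)$ moves.

Given a move, put $E:=D\setminus\{z\}$ and $A:=\{(a,f(a)):a\in E\}$. Let $g=f\pm\pi_E$ be the other member of $\mathcal F$ that passes through $A$. We define the \emph{payer} and the \emph{reverse} of the move by
\[
i(\mu):=(z',g(z')),\qquad \bar\mu:=(s',z',z)\quad\text{with }s':=(g,E\cup\{z'\}).
\]
The reverse move has the same sets $E$ and $A$, with the roles of $f$ and $g$ exchanged. Hence reversal is an involution on the set of moves, and $i(\bar\mu)=(z,f(z))$. Let $P(\mu):=p^{Z(s)}_{i(\mu)}$ be the payment of the payer in the state of the move.

\emph{Step 1: $P(\mu)+P(\bar\mu)\ge1$ for every move $\mu$.} Write $i:=i(\mu)$ and $j:=i(\bar\mu)$, and let $G:=A\cup\{i,j\}$. The pair $(A,\{i,j\})$ is a proposal and $A\subseteq G$, so $p^G_i+p^G_j\ge1$ by Lemma~\ref{lem:grid}(a). We have $Z(s)=G\setminus\{i\}$. Thus $b^{Z(s)}$ arises from $b^G$ by raising the winning bid of $i$ from $d-1$ to $d$, and monotonicity gives $P(\mu)\ge p^G_i$. Likewise $Z(s')=G\setminus\{j\}$, which gives $P(\bar\mu)\ge p^G_j$.

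\emph{Step 2: distinct moves from the same state have distinct payers.} Fix $s=(f,D)$. The first coordinate of the payer is $z'$. The second coordinate is
\[
g(z')=f(z')\pm\frac{\pi_D(z')}{z'-z},
\]
where the sign is $+$ if $\deg f\le d-2$ and $-$ otherwise. In particular, the sign depends only on $f$. Since $z'\notin D$, we have $\pi_D(z')\ne0$. The payer therefore determines both $z'$ and $z$.

Payments are nonnegative, so Step 2 and then Step 1 yield
\[
\sum_{s\in\mathcal S}p^{Z(s)}(N)\;\ge\;\sum_\mu P(\mu)\;=\;\frac12\sum_\mu\bigl(P(\mu)+P(\bar\mu)\bigr)\;\ge\;|\mathcal S|\,\frac{d(q-d)}{2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $q\ge5$ be a prime with $k\ge q^2+1$. The instances of Section~\ref{sec:weak} have $q^2+1$ winners. We add $k-q^2-1$ bidders, each of whom has only a main atom, with amount $d$ on a new good of his own. These atoms have gain zero and no conflicts, so the proofs of Lemmas~\ref{lem:grid}--\ref{lem:expensive} are unchanged.

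By Lemma~\ref{lem:expensive}, the rule charges at least $d(q-d)/2=(q^2-1)/8$ in some state. By Lemma~\ref{lem:cheap}, the minimum core revenue in this state is at most $q+d-2=3(q-1)/2$. The ratio is therefore at least
\[
\frac{q^2-1}{8}\cdot\frac{2}{3(q-1)}=\frac{q+1}{12}.
\]

It remains to derive the bound $\sqrt{k}/24$. Every core-selecting rule has a ratio of at least $1$, because the proof of Proposition~\ref{prop:lower} exhibits instances with $k$ winners and positive minimum core revenue. This settles $k\le576$. For $k>576$, let $u:=\sqrt{k-1}\ge24$. By Bertrand's postulate, there is a prime $q$ with $u/2<q\le u$. Then $q\ge5$, $k\ge q^2+1$, and $q+1>u/2+1\ge\sqrt{k}/2$. Hence the ratio is at least $\sqrt{k}/24$.
\end{proof}

\end{document}
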